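\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\No}{\mathbf{No}}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Neg}{Neg}

\begin{document}
\title{Real Closed Exponential Fields\\ without $x^y$-Integer Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By a theorem of Ressayre, a real closed exponential field satisfying the growth axiom has an integer part closed under $2^x$. Kovalyov asks whether the inequality $\exp(x)\geq 1+x$ guarantees an integer part closed under $x^y$. We show that it does not, and that no finite set of Taylor inequalities does. Given a countable non-archimedean real closed exponential field satisfying such inequalities, we perturb its exponential so that the inequalities and the growth rate are preserved, while $\Z$ becomes the only discrete subring closed under $x^x$. We also obtain counterexamples of every infinite cardinality whose exponential coincides near $0$ with that of a model of real exponentiation.
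\end{abstract}

\section{Introduction.}

In [S], Shepherdson characterized the models of open induction as the non-negative parts of integer parts of real closed fields. Some ordered fields have no integer part [B], but Mourgues and Ressayre [M--R] constructed one in every real closed field, by embedding it in a field of generalized power series and truncating. Ressayre [R] went on to show that in a real closed exponential field satisfying the growth axiom, the integer part can be chosen with its positive elements closed under $2^x$ (see [D--K--K--L] for a detailed proof).

The arithmetic of exponential integer parts is studied in [B--R], [J], [Ko1] and [Ko2], both for the function $2^x$ and for the binary power $x^y$. In particular, Kovalyov [Ko1] extends Shepherdson's theorem to integer parts closed under $x^y$, working in real closed exponential fields with $\exp(x)\geq 1+x$. Ressayre's construction does not provide such integer parts, and [Ko2, Question 5.5] raises the problem of their existence:
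\begin{quote}
Does every real closed exponential field satisfying $\exp(x)\geq 1+x$ for all $x$ admit an $x^y$-integer part?
\end{quote}

We answer this question in the negative. The answer stays negative if $x^y$ is weakened to the unary function $x^x$, and if $1+x$ is replaced by any Taylor polynomial of odd degree. Moreover, the underlying field and the growth of the exponential can be prescribed. Starting from {\it any} countable non-archimedean field satisfying the hypothesis, we multiply its exponential by factors infinitely close to $1$, and we show that for a generic choice no discrete subring other than $\Z$ is closed under $x^x$.

The method rests on the decomposition of an exponential into a part on the infinitesimals and a part on a complement, which can be chosen independently (see [K]). A Taylor inequality determines the first part only up to a fixed power of the argument. For suitable infinite $z$, this leaves enough freedom to place
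\[
\frac{z+1}{z-1}\,\Bigl(1-\frac1{z^2}\Bigr)^{2z}
\]
at an extremely small positive distance from a polynomial in $1/z$. Clearing denominators then produces an element strictly between $0$ and $1$ in every subring that contains $z$ and is closed under $x^x$.

As an application, we obtain in every infinite cardinality a real closed field with two exponentials which are asymptotic to each other everywhere and equal near $0$. The first gives a model of the elementary theory $T_{\exp}$ of $(\R,\exp)$ and has an $x^y$-integer part. The second has none.

Section 2 fixes notation and expresses the Taylor inequalities through the natural valuation. Section 3 contains the Main Lemma, a condition which excludes an element from all discrete subrings closed under $x^x$. In Section 4 we introduce a group of perturbations and show how to meet this condition. The question is settled in Section 5 (Theorem \ref{main} and Corollary \ref{answer}). In Section 6 we deduce from known embedding theorems that models of $T_{\exp}$ do have $x^y$-integer parts, and Section 7 gives the application (Theorem \ref{two}).

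\section{Preliminaries.}

Let $K$ be a real closed field. We denote by $O$ its ring of finite elements, by $I$ the ideal of infinitesimals, by $\st:O\to\R$ the standard part map, and by $v$ the {\bf natural valuation}. We write $a\preceq b$ if $v(a)\geq v(b)$, that is, if $|a|\leq k|b|$ for some $k\in\N$. We write $a\prec b$ if $v(a)>v(b)$, and $a\sim b$ if $a-b\prec b$. The notation $a>\N$ means that $a$ is positive and infinite.

A subring $Z\subseteq K$ is {\bf discrete} if it has no element strictly between $0$ and $1$. The finite elements of such a ring are the integers. A discrete subring is an {\bf integer part} if for every $a\in K$ there is $b\in Z$ with $b\leq a<b+1$.

An {\bf exponential} on $K$ is an isomorphism of ordered groups
\[
\exp:(K,+,<)\longrightarrow(K^{>0},\cdot,<)\,.
\]
We call $(K,\exp)$ a {\bf real closed exponential field}, write $\log$ for the inverse of $\exp$, and set $a^b:=\exp(b\log a)$ for $a>0$. A subring $Z$ is {\bf closed under $x^y$} if $a^b\in Z$ for all positive $a,b\in Z$. It is {\bf closed under $x^x$} if $a^a\in Z$ for all positive $a\in Z$. An {\bf $x^y$-integer part} is an integer part closed under $x^y$.

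Put $P_n(X):=\sum_{i=0}^n X^i/i!$. For odd $n$, the {\bf Taylor inequality} of order $n$ is the axiom

\medskip\noindent
{\bf (T$_n$)}\qquad $\exp(x)\geq P_n(x)$ \quad for all $x$.

\medskip\noindent
These axioms hold in $(\R,\exp)$, and (T$_1$) is the inequality $\exp(x)\geq 1+x$. Axioms of this kind go back to [Da--W], and their valuation theoretic meaning is studied in [K]. We prove the version that we need.

\begin{lemma}\label{taylor}
Let $n$ be odd and $m:=n+1$. An exponential on $K$ satisfies {\rm (T$_n$)} if and only if the following three conditions hold:
\begin{itemize}
\item[\rm (a)] $\exp(a)\in O$ and $\st\exp(a)=e^{\st a}$ for all $a\in O$;
\item[\rm (b)] $\exp(\eps)-P_m(\eps)\prec\eps^m$ for all $\eps\in I\setminus\{0\}$;
\item[\rm (c)] $\exp(a)>a^k$ for all $a>\N$ and all $k\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (T$_n$). For $a\in O$ and all large $k\in\N$ we have $P_n(\pm a/k)>0$, hence
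\[
P_n(a/k)^k\;\leq\;\exp(a)\;\leq\;P_n(-a/k)^{-k}\,.
\]
The standard parts of both bounds tend to $e^{\st a}$ as $k\to\infty$, which gives (a). For $a>\N$ we have $\exp(a)=\exp(a/(k+1))^{k+1}>(a/(k+1))^{k+1}>a^k$, which gives (c).

For (b), put $g(\eps):=\exp(\eps)-P_m(\eps)$. We have $P_n(\eps)\leq\exp(\eps)\leq 1/P_n(-\eps)$ for $\eps\in I$, and the rational functions $P_n(X)$ and $1/P_n(-X)$ are congruent to $P_m(X)$ modulo $X^m$. So there is $c\in\N$ with $|g(\eps)|\leq c\,\eps^m$ for all $\eps\in I$ (recall that $m$ is even). Let $k\geq1$ and expand
\[
\exp(\eps)=\bigl(P_m(\eps/k)+g(\eps/k)\bigr)^k .
\]
Since $P_m(X/k)^k\equiv P_m(X)$ modulo $X^{m+1}$, we get $g(\eps)-k\,g(\eps/k)\preceq\eps^{m+1}$. Therefore $|\st(g(\eps)/\eps^m)|\leq c\,k^{1-m}$ for $\eps\neq0$. As $k$ is arbitrary and $m\geq2$, (b) follows.

Conversely, assume (a), (b) and (c), and let $x\neq0$. If $x\in I$, then $\exp(x)-P_n(x)\sim x^m/m!>0$ by (b). If $x\in O\setminus I$, use (a) and the strict inequality $e^r>P_n(r)$ for real $r\neq0$. If $x>\N$, use (c). If $-x>\N$, then $P_n(x)<0$ because $n$ is odd.
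\end{proof}

The lemma shows that (T$_n$) implies all Taylor inequalities of lower order. Under (T$_1$) it also gives $\exp(I)=1+I$ and
\begin{equation}\label{basic}
\exp(\eps)-1\sim\eps\,,\qquad \log(1+\eps)\sim\eps\,,\qquad \log a\prec a
\end{equation}
for $\eps\in I\setminus\{0\}$ and $a>\N$.

\section{The Main Lemma.}

Let $\exp$ be an exponential on $K$. For $z>\N$ set
\begin{equation}\label{R}
R(z):=\frac{z+1}{z-1}\,\Bigl(1-\frac1{z^2}\Bigr)^{2z}.
\end{equation}
We say that $z$ is {\bf critical} for $\exp$ if there is a polynomial $q\in\Q[X]$ such that
\begin{equation}\label{crit}
0\;<\;R(z)-q(1/z)\;\preceq\;\exp(-z^3)\,.
\end{equation}

\begin{lemma}\label{mainl}
Assume that $\exp$ satisfies {\rm (T$_1$)}. Let $x>\N$, and suppose that $x^j$ is critical for some integer $j\geq1$. Then $x$ belongs to no discrete subring of $K$ closed under $x^x$.
\end{lemma}

\begin{proof}
Put $z:=x^j$ and $f(a):=a^a$. Let $Z$ be a subring which contains $x$ and is closed under $f$. Then $z$, $f(z-1)$, $f(z)$ and $f(z+1)$ lie in $Z$. From $(z+1)^z=f(z+1)/(z+1)$ and $(z-1)^z=(z-1)f(z-1)$ we get
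\[
R(z)=\frac{z+1}{z-1}\cdot\frac{(z+1)^{2z}(z-1)^{2z}}{z^{4z}}
=\frac{(z-1)\,f(z+1)^2f(z-1)^2}{(z+1)\,f(z)^4}\,.
\]
Take $q$ as in (\ref{crit}), and write $q(1/z)=p(z)/(Nz^d)$ with $p\in\Z[X]$ and positive integers $N,d$. The element
\[
D:=Nz^d(z-1)\,f(z+1)^2f(z-1)^2-p(z)(z+1)\,f(z)^4
\]
belongs to $Z$, and
\[
D=Nz^d(z+1)\,f(z)^4\,\bigl(R(z)-q(1/z)\bigr)>0\,.
\]
By (\ref{basic}) we have $f(z)=\exp(z\log z)<\exp(z^2)$, and by Lemma \ref{taylor}(c) we have $Nz^d(z+1)<\exp(z^2)$. Hence $D\preceq\exp(5z^2-z^3)\prec1$. Thus $0<D<1$, and $Z$ is not discrete.
\end{proof}

\section{Perturbations of an exponential.}\label{pert}

In this section, {\bf fix an odd $n$, put $m:=n+1$, and fix an exponential $\exp$ on $K$ satisfying (T$_n$)}. We view $K$ as a $\Q$-vector space and choose a complement $A$ to $I$ in $K$.

Let $V\subseteq I$ be a subspace. A $\Q$-linear map $s:V\to I$ is {\bf admissible} if
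\[
s(\eps)-\eps\prec\eps^m\qquad\mbox{for all }\eps\in V\setminus\{0\}\,.
\]
In that case $s(\eps)\sim\eps$, so $s$ is injective and its inverse on $s(V)$ is admissible. The admissible bijections $I\to I$ form a group $\cG$. We extend each $\sigma\in\cG$ linearly to $K$ by the identity on $A$, and set
\[
\exp_\sigma:=\exp\circ\,\sigma\,.
\]

\begin{lemma}\label{same}
For $\sigma\in\cG$, the map $\exp_\sigma$ is an exponential on $K$. It satisfies {\rm (T$_n$)}, and $\exp_\sigma(a)\sim\exp(a)$ for all $a\in K$.
\end{lemma}

\begin{proof}
We have $\sigma(a)-a\in I$ for all $a$, and $\sigma(a)\sim a$ for $a\neq0$. So $\sigma$ is an automorphism of $(K,+,<)$, and $\exp_\sigma$ is an exponential with
\[
\exp_\sigma(a)/\exp(a)=\exp(\sigma(a)-a)\in1+I\,.
\]
Conditions (a) and (c) of Lemma \ref{taylor} therefore pass from $\exp$ to $\exp_\sigma$. For $\eps\in I\setminus\{0\}$, (\ref{basic}) gives $\exp_\sigma(\eps)-\exp(\eps)\preceq\sigma(\eps)-\eps\prec\eps^m$. So (b) passes to $\exp_\sigma$ as well.
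\end{proof}

We build elements of $\cG$ by back and forth, as is done for exponentials on countable fields in [K]. Write $vV:=\{v(u)\mid u\in V,\ u\neq0\}$. Elements with distinct values are linearly independent, so $vV$ is finite when $V$ has finite dimension.

\begin{lemma}\label{extend}
Let $s:V\to I$ be admissible, with $V$ of finite dimension.
\begin{itemize}
\item[\rm (i)] Let $\alpha,\beta\in I$ with $\alpha\neq0$, $v(\alpha)\notin vV$ and $\beta-\alpha\prec\alpha^m$. Then $s$ has an admissible extension to $V+\Q\alpha$ sending $\alpha$ to $\beta$, and $v(V+\Q\alpha)=vV\cup\{v(\alpha)\}$.
\item[\rm (ii)] If $K$ is countable, then $s$ extends to an element of $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\alpha\in I\setminus V$ satisfies
\begin{equation}\label{orth}
v(u+r\alpha)=\min\{v(u),v(\alpha)\}\qquad\mbox{for all }u\in V,\ r\in\Q^\times,
\end{equation}
and that $\beta-\alpha\prec\alpha^m$. Extend $s$ linearly by $s(\alpha):=\beta$. For $w=u+r\alpha$ with $r\neq0$ we have $u\preceq w$ and $\alpha\preceq w$, hence
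\[
s(w)-w=(s(u)-u)+r(\beta-\alpha)\prec w^m .
\]
So the extension is admissible. Since (\ref{orth}) holds whenever $v(\alpha)\notin vV$, this proves (i).

Now let $a\in I\setminus V$. The set $a+V$ has only finitely many values, so we can choose $\alpha\in a+V$ with $v(\alpha)$ maximal. Then $v(u+r\alpha)=v(\alpha+u/r)\leq v(\alpha)$ for $u\in V$ and $r\in\Q^\times$. With the ultrametric inequality, this gives (\ref{orth}). Taking $\beta:=\alpha$, we obtain an admissible extension with domain $V+\Q a$. The same argument applied to $s^{-1}$ puts any given element of $I$ in the range. Alternating these two steps along an enumeration of $I$ proves (ii).
\end{proof}

The next proposition shows that the hypothesis of the Main Lemma can be met by prescribing three more values.

\begin{proposition}\label{dense}
Let $s:V\to I$ be admissible, with $V$ of finite dimension, and let $x>\N$. There are an integer $j\geq1$ and an admissible extension $s'$ of $s$, with domain of finite dimension, such that $x^j$ is critical for $\exp_\sigma$ whenever $\sigma\in\cG$ extends $s'$.
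\end{proposition}

\begin{proof}
Since $vV$ is finite, there is $j\geq1$ such that, with $z:=x^j$ and $t:=1/z$, none of $v(t)$, $v(t^2)$, $v(t^3)$ lies in $vV$. Consider the polynomials
\[
a_1:=2\sum_{i=0}^{m-1}\frac{X^{2i+1}}{2i+1}\,,\qquad
a_2:=-\sum_{i=1}^{m}\frac{X^{2i}}{i}\,,\qquad
a_3:=a_1+\frac{2a_2}{X}\,.
\]
The terms of degree $1$ cancel in $a_3$. As $m\geq2$, its lowest term is $(\frac23-1)X^3=-X^3/3$. Hence the elements $\alpha_i:=a_i(t)$ satisfy
\begin{equation}\label{alphas}
v(\alpha_i)=v(t^i)\quad(i=1,2,3)\,,\qquad \alpha_3=\alpha_1+2z\alpha_2\,.
\end{equation}
Put
\[
u_1:=\frac{1+t}{1-t}\,,\qquad u_2:=1-t^2\,,\qquad u_3:=P_m(\alpha_3)+\exp(-z^3)\,.
\]
We claim that
\begin{equation}\label{close}
u_i-P_m(\alpha_i)\prec\alpha_i^m\qquad(i=1,2,3)\,.
\end{equation}
Indeed, $a_1$ and $a_2$ are truncations of the formal logarithms of $(1+X)/(1-X)$ and $1-X^2$. In $\Q[[X]]$ this gives
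\[
P_m(a_1)\equiv\frac{1+X}{1-X}\pmod{X^{m+1}},\qquad
P_m(a_2)\equiv1-X^2\pmod{X^{2m+2}}.
\]
These are congruences between rational functions, so we may evaluate them at $t$. This proves (\ref{close}) for $i=1,2$. For $i=3$, Lemma \ref{taylor}(c) gives $\exp(-z^3)\prec t^{3m}$, as required.

By (\ref{close}) and Lemma \ref{taylor}(b), $u_i/\exp(\alpha_i)-1\prec\alpha_i^m$. So by (\ref{basic}), the elements $\beta_i:=\log u_i$ satisfy $\beta_i-\alpha_i\prec\alpha_i^m$. The values of $\alpha_1,\alpha_2,\alpha_3$ are distinct and lie outside $vV$. Three applications of Lemma \ref{extend}(i) now yield an admissible extension $s'$ of $s$ with $s'(\alpha_i)=\beta_i$ for $i=1,2,3$.

Let $\sigma\in\cG$ extend $s'$. Then $\exp_\sigma(\alpha_i)=u_i$ for $i=1,2,3$. In particular, the logarithm belonging to $\exp_\sigma$ sends $u_2$ to $\alpha_2$. Computing (\ref{R}) with respect to $\exp_\sigma$, and using (\ref{alphas}), we find
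\[
R(z)=\exp_\sigma(\alpha_1)\exp_\sigma(2z\alpha_2)=\exp_\sigma(\alpha_3)=u_3\,.
\]
Hence for $q:=P_m(a_3)\in\Q[X]$ we have
\[
R(z)-q(1/z)=\exp(-z^3)\sim\exp_\sigma(-z^3)\,.
\]
So $z$ is critical for $\exp_\sigma$.
\end{proof}

\section{Countable counterexamples.}

We keep the notation of Section \ref{pert}. For countable $K$, we give $\cG$ the topology of pointwise convergence, with $I$ discrete. Then $\cG$ is a closed subgroup of the symmetric group of $I$, hence a Polish space. The sets
\[
[s]:=\{\sigma\in\cG\mid\sigma\mbox{ extends }s\}\,,
\]
for $s$ admissible with domain of finite dimension, form a basis of open sets. They are non-empty by Lemma \ref{extend}(ii).

\begin{theorem}\label{main}
Let $n$ be odd, and let $(K,\exp)$ be a countable non-archimedean real closed exponential field satisfying {\rm (T$_n$)}. For all $\sigma$ in a comeagre subset of $\cG$, the only discrete subring of $(K,\exp_\sigma)$ closed under $x^x$ is $\Z$.

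In particular, $K$ carries $2^{\aleph_0}$ exponentials $E$ such that $E$ satisfies {\rm (T$_n$)}, $E(a)\sim\exp(a)$ for all $a\in K$, and no integer part of $(K,E)$ is closed under $x^x$.
\end{theorem}

\begin{proof}
For $x>\N$, let $U_x$ be the set of $\sigma\in\cG$ such that $x^j$ is critical for $\exp_\sigma$ for some integer $j\geq1$. By Proposition \ref{dense}, every basic open set $[s]$ contains a basic open set $[s']\subseteq U_x$. So $U_x$ has dense interior, and since $K$ is countable, $U:=\bigcap_{x>\N}U_x$ is comeagre.

Let $\sigma\in U$. By Lemma \ref{same}, $\exp_\sigma$ satisfies (T$_n$), hence (T$_1$). By Lemma \ref{mainl}, a discrete subring of $(K,\exp_\sigma)$ closed under $x^x$ has no infinite element, so it equals $\Z$. As $K$ is non-archimedean, $\Z$ is not an integer part of $K$.

It remains to count. Given $s:V\to I$ as above, choose $\alpha\in I\setminus\{0\}$ with $v(\alpha)\notin vV$. By Lemma \ref{extend}, $[s]$ contains an element fixing $\alpha$ and an element sending $\alpha$ to $\alpha+\alpha^{m+1}$. So $\cG$ has no isolated points, and its comeagre subset $U$ has cardinality $2^{\aleph_0}$. Distinct elements of $\cG$ give distinct exponentials.
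\end{proof}

\begin{corollary}\label{answer}
For every finite set of Taylor inequalities, there is a countable real closed exponential field which satisfies them and has no $x^y$-integer part. In particular, there is such a field satisfying $\exp(x)\geq1+x$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a countable non-archimedean model of $T_{\exp}$, with $n$ at least the order of each of the given inequalities. A subring closed under $x^y$ is closed under $x^x$.
\end{proof}

\begin{remark}
These fields satisfy the growth axiom, by Lemma \ref{taylor}(a) and (c). So they do have integer parts closed under $2^x$, by [R]. Thus Ressayre's theorem already fails when $2^x$ is replaced by $x^x$.
\end{remark}

\section{Models of real exponentiation.}

For comparison, we record that the situation is different for models of $T_{\exp}$. The computation below is of a familiar kind (compare the series models in [Ko1]), and the substance of Corollary \ref{positive} lies in the theorems that we quote.

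For a divisible ordered abelian group $G$ and a regular uncountable cardinal $\kappa$, let $\R((G))_\kappa$ be the field of series $\sum a_gt^g$ with real coefficients and well-ordered support of cardinality less than $\kappa$. In the same way, the Conway normal form presents the field $\No$ of surreal numbers as a field of series whose supports are sets. If $K$ is one of these fields, let $\Neg K$ be the set of series supported on negative exponents. Then $\Neg K+\Z$ is an integer part of $K$.

Call an exponential on $K$ {\bf analytic} if it satisfies (T$_1$), maps $\Neg K$ onto the group of monomials $\{t^g\mid g\in G\}$, and satisfies
\[
\exp(r+\eps)=e^r\sum_{i\geq0}\frac{\eps^i}{i!}\qquad(r\in\R,\ \eps\in I)\,.
\]
By [K--S, Theorem 7], for each regular uncountable $\kappa$ there is $G\neq0$ such that $\R((G))_\kappa$ carries an analytic exponential making it a model of $T_{\exp}$. Gonshor's exponential on $\No$ is also analytic and gives a model of $T_{\exp}$ ([G, Chapter 10], [D--E]).

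\begin{proposition}\label{series}
For an analytic exponential on $K$, the ring $\Neg K+\Z$ is an $x^y$-integer part.
\end{proposition}

\begin{proof}
Let $a,b$ be positive elements of $\Neg K+\Z$. We may assume that $a\geq2$ and $b>\N$. Let $H$ be the convex subgroup of $G$ generated by $v(ab)$, and let $F$ be the subfield of series supported in $H$. This field is closed under truncation and under evaluation of real power series at infinitesimals.

The supports of $a$ and $b$ lie in $[v(ab),0]$, so $a,b\in F$. Write $a=t^g\,r\,(1+\eps)$ with $g\leq0$, $r\in\R^{>0}$ and $\eps\in F\cap I$. Since $\log t^g\in\Neg K$ and $0\leq\log t^g<t^g$, the support of $\log t^g$ lies in $[g,0)$. Hence $\log a\in F$, and we can write
\[
b\log a=p+r'+\eta\qquad\mbox{with }p\in\Neg K,\ r'\in\R,\ \eta\in F\cap I\,.
\]
Then $a^b=t^h\,u$, where $t^h:=\exp(p)$ and $u:=\exp(r'+\eta)\in F$ has value $0$.

For every $k\in\N$ we have $a^b>a^{2k}$, and $a^b\geq2^b>b^{2k}$ by Lemma \ref{taylor}(c). So $a^b>(ab)^k$ for all $k$, and therefore $h<H$. The support of $a^b$ is contained in $h+H$, which consists of negative exponents. Thus $a^b\in\Neg K$.
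\end{proof}

\begin{corollary}\label{positive}
Every model of $T_{\exp}$ has an $x^y$-integer part.
\end{corollary}

\begin{proof}
By a theorem of Freni [F], which answers a question from [E--K], every model of $T_{\exp}$ is isomorphic to an elementary substructure $K$ of $(\No,\exp)$ that is initial for the simplicity order. Initial subfields of $\No$ are truncation closed [E]. So $K\cap(\Neg\No+\Z)$ is an integer part of $K$, and it is closed under $x^y$ by Proposition \ref{series}.
\end{proof}

\begin{remark}
The obstruction of the Main Lemma cannot occur inside a model of $T_{\exp}$. Consider the smallest ring of germs at $+\infty$ of real functions which contains the identity and contains $g^h$ for all of its eventually positive members $g,h$. These germs are definable in $(\R,\exp)$ without parameters, and they take integer values at all large integers. By o-minimality [W], evaluating them at any $a>\N$ in a model of $T_{\exp}$ yields a discrete subring which contains $a$ and is closed under $x^y$.

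We do not know whether the infinitely many inequalities (T$_n$), taken together, imply the existence of an $x^y$-integer part.
\end{remark}

\section{Two exponentials on the same field.}

We now extend the counterexamples to all cardinalities. At the same time, we arrange that the perturbation is trivial near $0$.

\begin{theorem}\label{two}
Let $n$ be odd and let $\lambda$ be an infinite cardinal. There is a real closed field $K$ of cardinality $\lambda$ with two exponentials $\exp$ and $E$ such that:
\begin{itemize}
\item[\rm (i)] $(K,\exp)$ is a model of $T_{\exp}$ and has an $x^y$-integer part;
\item[\rm (ii)] $E$ satisfies {\rm (T$_n$)}, and $E(a)\sim\exp(a)$ for all $a\in K$;
\item[\rm (iii)] $E=\exp$ on a neighbourhood of $0$;
\item[\rm (iv)] no integer part of $(K,E)$ is closed under $x^x$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be a countable non-archimedean model of $T_{\exp}$. Build an elementary chain $(M_\mu)_{\mu\leq\lambda}$ with $M_0=M$, taking unions at limits, and letting $M_{\mu+1}$ be the definable closure of $M_\mu$ and an element $b>M_\mu$. Then $K:=M_\lambda$ has cardinality $\lambda$, and (i) holds by Corollary \ref{positive}.

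Let $C$ be the convex hull of $M$ in $K$. Its maximal ideal is
\[
J:=\{a\in K\mid |a|<c\mbox{ for all }c\in M^{>0}\}\,.
\]
This is a neighbourhood of $0$, since $K$ has elements above $M$. We claim that
\begin{equation}\label{tame}
C=M\oplus J\,.
\end{equation}
Indeed, an element of $M_{\mu+1}$ has the form $g(b)$ with $g$ definable over $M_\mu$. If it is bounded by elements of $M_\mu$, then by o-minimality $g$ has a limit $c\in M_\mu$ at $+\infty$, and $|g(b)-c|$ is smaller than every positive element of $M_\mu$. Now (\ref{tame}) follows by induction on $\mu$. The projection $\pi:C\to M$ is a ring homomorphism which preserves $\leq$.

Write $I_M$ for the infinitesimals of $M$, and choose a complement $A_M$ to $I_M$ in $M$. By Theorem \ref{main}, there is an admissible bijection $\sigma$ of $I_M$ such that $\Z$ is the only discrete subring of $(M,\exp_\sigma)$ closed under $x^x$. By (\ref{tame}), the infinitesimals of $K$ are $I=I_M\oplus J$. Extend $\sigma$ to a linear bijection $\tau$ of $I$ by the identity on $J$. For $\eps\in I_M\setminus\{0\}$ and $\nu\in J$ we have $\eps+\nu\sim\eps$, so $\tau$ is admissible. Choose a complement $A\supseteq A_M$ to $I$ in $K$, and set $E:=\exp_\tau$.

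Lemma \ref{same} gives (ii). By construction $E=\exp_\sigma$ on $M$ and $E=\exp$ on $J$, which gives (iii).

By (\ref{basic}), $E(J)=1+J$. It follows that $E(C)\subseteq C$ and $\pi\circ E=E\circ\pi$ on $C$. Likewise, if $a\in C$ and $\pi(a)>0$, then $a\in\pi(a)(1+J)$, so $E^{-1}(a)\in C$ and $\pi(E^{-1}(a))=E^{-1}(\pi(a))$. For such $a$, with powers computed from $E$, we obtain
\begin{equation}\label{commute}
a^a\in C\qquad\mbox{and}\qquad\pi(a^a)=\pi(a)^{\pi(a)}.
\end{equation}

Suppose that $Z$ is an integer part of $(K,E)$ closed under $x^x$, and put $Z':=\pi(Z\cap C)$. This subring of $M$ is discrete, because $0<\pi(a)<1$ implies $0<a<1$. By (\ref{commute}), it is closed under $x^x$ in $(M,\exp_\sigma)$. Finally, $Z$ has an element within distance $1$ of any given infinite element of $M$, so $Z'\neq\Z$. This contradicts the choice of $\sigma$, and (iv) is proved.
\end{proof}

\bigskip\noindent
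{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{6.5em}\setlength{\labelsep}{0em}%
\setlength{\leftmargin}{6.5em}\setlength{\itemsep}{0pt}}
\newcommand{\lit}[1]{\item[{[#1]}\hfill]}
\lit{B} Boughattas, S.: {\it R\'esultats optimaux sur l'existence d'une partie enti\`ere dans les corps ordonn\'es}, J. Symbolic Logic {\bf 58} (1993), 326--333
\lit{B--R} Boughattas, S. -- Ressayre, J.-P.: {\it Arithmetization of the field of reals with exponentiation (extended abstract)}, RAIRO Theor. Inform. Appl. {\bf 42} (2008), 105--119
\lit{Da--W} Dahn, B. I. -- Wolter, H.: {\it On the theory of exponential fields}, Z. Math. Logik Grundlag. Math. {\bf 29} (1983), 465--480
\lit{D--K--K--L} D'Aquino, P. -- Knight, J. F. -- Kuhlmann, S. -- Lange, K.: {\it Real closed exponential fields}, Fund. Math. {\bf 219} (2012), 163--190
\lit{D--E} van den Dries, L. -- Ehrlich, P.: {\it Fields of surreal numbers and exponentiation}, Fund. Math. {\bf 167} (2001), 173--188
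\lit{E} Ehrlich, P.: {\it Number systems with simplicity hierarchies: a generalization of Conway's theory of surreal numbers}, J. Symbolic Logic {\bf 66} (2001), 1231--1258
\lit{E--K} Ehrlich, P. -- Kaplan, E.: {\it Surreal ordered exponential fields}, J. Symbolic Logic {\bf 86} (2021), 1066--1115
\lit{F} Freni, P.: {\it Truncations in languages of generalized power series and the structure of $T$-$\lambda$-spherical completions of o-minimal fields} (2026)
\lit{G} Gonshor, H.: {\it An Introduction to the Theory of Surreal Numbers}, London Math. Soc. Lecture Note Series 110, Cambridge University Press (1986)
\lit{J} Je\v{r}\'abek, E.: {\it On the theory of exponential integer parts}, preprint (2024)
\lit{Ko1} Kovalyov, K.: {\it Analogues of Shepherdson's Theorem for a language with exponentiation}, preprint (2023)
\lit{Ko2} Kovalyov, K.: {\it On a fragment of the universal theory of the real exponential field and $x^y$-integer parts of its models}, arXiv:2612.01938 (2026)
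\lit{K} Kuhlmann, S.: {\it Ordered Exponential Fields}, Fields Institute Monographs 12, Amer. Math. Soc. (2000)
\lit{K--S} Kuhlmann, S. -- Shelah, S.: {\it $\kappa$-bounded exponential-logarithmic power series fields}, Ann. Pure Appl. Logic {\bf 136} (2005), 284--296
\lit{M--R} Mourgues, M.-H. -- Ressayre, J.-P.: {\it Every real closed field has an integer part}, J. Symbolic Logic {\bf 58} (1993), 641--647
\lit{R} Ressayre, J.-P.: {\it Integer parts of real closed exponential fields (extended abstract)}, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford Logic Guides 23 (1993), 278--288
\lit{S} Shepherdson, J. C.: {\it A non-standard model for a free variable fragment of number theory}, Bull. Acad. Polon. Sci. {\bf 12} (1964), 79--86
\lit{W} Wilkie, A. J.: {\it Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. {\bf 9} (1996), 1051--1094
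\end{list}}
\end{document}
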